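\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Gamma-variation of small ball probabilities\\ by an exchange argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a series $S=\sum_{j\geq1}\lambda_jZ_j$ with positive summable weights
and positive i.i.d.\ $Z_j$'s whose distribution function has power-like
behaviour at zero. The main theorem of Mas (2009) states that $\Pp(S<\cdot)$ is
Gamma-varying at zero and gives its exact asymptotics. It was derived from a
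theorem of Lifshits (1997). We give a short proof of the whole statement,
Lifshits' formula included. The key step exchanges one term of the series with
an independent copy lying close to it. This reduces the problem to the ordinary
central limit theorem, with no estimate of characteristic functions and no study
of the regularity of the saddle point. Two moments are enough and no density is
needed.
\end{abstract}

\section{Preliminaries}

This section has three parts. The first describes the small ball problem, the
second recalls de Haan's class and its known links with this problem, and the
third presents the tools. All the work is done in the last section. We write
$\E[X;\mathcal{A}]$ for $\E[X\ind_{\mathcal{A}}]$.

\subsection{About small ball problems for random series}

Let $Z,Z_1,Z_2,\dots$ be i.i.d.\ positive integrable random variables and let
\begin{equation}
S=\sum_{j=1}^{+\infty}\lambda_jZ_j,\qquad\lambda_j>0,\qquad
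\sum_{j=1}^{+\infty}\lambda_j<+\infty. \label{S}
\end{equation}
The standard example is the squared norm of a centered random element of a
Hilbert space whose normalized Karhunen--Lo\`eve coordinates are i.i.d. For this
reason $F(r)=\Pp(S<r)$ is called a small ball probability.

For $\gamma>0$ put $\Lambda(\gamma)=\E e^{-\gamma S}$ and let $\Pp_\gamma$ be
the Esscher transform of $\Pp$, which has density $e^{-\gamma S}/\Lambda(\gamma)$.
The saddle point $\gamma=\gamma(r)$ and the variance $\sigma^2=\sigma^2(r)$ are
given by
\begin{equation}
r=\E_\gamma S=-(\log\Lambda)'(\gamma),\qquad
\sigma^2=\Var_\gamma S=(\log\Lambda)''(\gamma). \label{saddle}
\end{equation}
The asymptotic formula
\begin{equation}
F(r)\underset{r\to0}{\sim}
\frac{e^{\gamma r}\Lambda(\gamma)}{\sqrt{2\pi}\,\gamma\sigma} \label{Lif}
\end{equation}
goes back to Sytaya (1974) for Gaussian measures. Lifshits (1997) established it
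for absolutely continuous $Z$ with finite variance, under the condition at zero
recalled in Section~\ref{sec:main}. Rozovsky (2018a, 2018b) later relaxed the
assumptions, both at infinity and at zero.

\subsection{The class $\Gamma_0$}

Gamma-variation comes from de Haan's (1971) description of the domain of
attraction of the Gumbel law. We use the version at zero given by Mas (2009).

\begin{definition}\label{def}
A nondecreasing right-continuous function $F:\R\to\R^+$ vanishing on
$(-\infty,0]$ is in $\Gamma_0$ if
\[
\lim_{r\downarrow0}\frac{F(r+x\rho(r))}{F(r)}=e^x\qquad\text{for all }x\in\R,
\]
for some continuous nondecreasing $\rho$ defined on a right neighborhood of $0$
with $\rho(0)=0$. Such a $\rho$ is an auxiliary function of $F$.
\end{definition}

Davis and Resnick (1991) obtained Gamma-variation for series of type (\ref{S})
in a setting where the law of $Z$ is regularly varying at zero. They already
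used the asymptotic normality of the Esscher transform, which is also our
starting point. Albin (2005) obtained both the lower tail and the Gumbel domain
of attraction in an $O$-regularly varying setting, without second moments.

The proof in Mas (2009) takes (\ref{Lif}) as given and writes it at the two
points $r$ and $r+x/\gamma(r)$. The two right-hand sides are then compared by
Taylor expansions (Lemmas 3 and 4 there), which call for further estimates from
Lifshits' article and for control of $(1/\gamma)'$ and $\sigma'$ near zero.

\subsection{Exchangeable pairs and local limits}

The difficulty in (\ref{Lif}) is local. One must know the law of $S$ under
$\Pp_\gamma$ at the scale $1/\gamma$, whereas the central limit theorem
describes it at the much larger scale $\sigma$. The usual way to bridge such a
gap is Fourier analysis.

We use instead the antisymmetry identity for exchangeable pairs of Stein (1986).
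Applied to the primitive of an indicator, this identity is known to give upper
bounds for the probability of a short interval; see Shao and Su (2006) and Chen
and Fang (2015). The idea of passing from a central to a local limit theorem by
means of Bernoulli variables embedded in the sum is that of McDonald (1979).
Closest in method are R\"ollin and Ross (2015) and Barbour, R\"ollin and Ross
(2019), who derive local limit theorems for integer-valued variables from
exchangeable pairs. Our variant allows only exchanges of size at most $\eps$ and
evaluates one side of the identity by a two-dimensional central limit theorem.
The resulting upper and lower bounds then meet as $\eps\to0$.

Two textbook theorems will be used. One is L\'evy's zero-one law,
$\Pp(\mathcal{A}\mid Z_1,\dots,Z_n)\to\ind_{\mathcal{A}}$ a.s.\ for any event
$\mathcal{A}$ determined by the $Z_j$'s. It serves only for the right-continuity
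of $F$. The other is the following.

\medskip\noindent\textbf{Theorem (Lindeberg--Feller).} \textit{For each $n$ let
$(\xi_{n,j})_{j\geq1}$ be independent centered random vectors in $\R^2$. Suppose
that $\sum_j\mathrm{Cov}(\xi_{n,j})\to\Sigma$ and that
$\sum_j\E[|\xi_{n,j}|^2;|\xi_{n,j}|>\delta]\to0$ for each $\delta>0$. Then
$\sum_j\xi_{n,j}$ converges in law to $\mathcal{N}(0,\Sigma)$.}

\medskip\noindent For finite rows this is Proposition 2.27 in van der Vaart
(1998). For infinite rows, discard from the $n$th row a tail whose sum has
second moment less than $1/n$.

\section{Main result}\label{sec:main}

Write $G(s)=\Pp(Z\leq s)$. We suppose that for some $b,c_2\in(0,1)$, $c_1>1$,
$c_3>0$ and all $0<s<c_3$,
\[
\mathbf{A}:\qquad 0<G(s)\leq c_1G(bs),\qquad G(bs)\leq c_2G(s),\qquad
\E Z^2<+\infty.
\]
This is assumption $\mathbf{A}_0$ of Mas (2009) with a second moment in place of
the third. The positivity of $G$ is implicit there, since otherwise $F$ vanishes
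near zero. The next statement therefore contains his Theorem~2.

\begin{theorem}\label{main}
Let $S$ be as in (\ref{S}), assume $\mathbf{A}$ and put
$r_0=\E Z\cdot\sum_j\lambda_j$. Then $F=\Pp(S<\cdot)$ belongs to $\Gamma_0$, with
auxiliary function $\rho=1/\gamma$, and
\begin{equation}
F(r)\underset{r\to0}{\sim}
\frac{e^{\gamma r}\Lambda(\gamma)}{\sqrt{2\pi}\,\gamma\sigma}
=\frac{1}{\sqrt{2\pi}}\frac{\sqrt{-\gamma'(r)}}{\gamma(r)}
\exp\left[-\int_r^{r_0}\gamma(s)\,ds\right]. \label{rep}
\end{equation}
\end{theorem}

Both assertions come from a single estimate. For each $x\in\R$,
\begin{equation}
F\left(r+\frac{x}{\gamma}\right)\underset{r\to0}{\sim}
e^x\,\frac{e^{\gamma r}\Lambda(\gamma)}{\sqrt{2\pi}\,\gamma\sigma},
\qquad\gamma=\gamma(r),\quad\sigma=\sigma(r). \label{key}
\end{equation}
Here the threshold moves with $x$ while the Esscher transform stays the one
attached to $r$. Hence two different saddle points never have to be compared.

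\section{Complementary facts}

The two remarks below are not used in the proofs.

\begin{remark}
The regularity of $\rho$ is now a by-product. We shall see that
$\gamma'=-1/\sigma^2$ and $\gamma\sigma\to+\infty$. Hence
$\rho'=(\gamma\sigma)^{-2}\to0$ at zero, and the mean value theorem gives
$\rho(r)/r\to0$ and $\rho(r+x\rho(r))/\rho(r)\to1$ locally uniformly in $x$.
\end{remark}

\begin{remark}
Assumption $\mathbf{A}$ allows purely discrete laws. For instance
$\Pp(Z=2^{-k})=2^{-k}$, $k\geq1$, satisfies $G(s/2)=G(s)/2$ for $0<s<1$. Such
laws need no separate treatment below.
\end{remark}

\subsection{Conclusion and perspectives}

Theorem~\ref{main} rests on two properties of the rescaled terms of the series
under $\Pp_\gamma$. Their squares are uniformly integrable, and two independent
copies have a fair chance of being close but distinct. The first gives the
central limit theorem and the second makes it local. The argument as written
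does not reach the infinite variances allowed by Albin and Rozovsky, which also
lie outside the theorem of Mas. It would be interesting to adapt it to that
case, where small exchanges need not carry a fixed share of the variance.

\section{Proofs}

Put $L(t)=\E e^{-tZ}$. For $t>0$ let $\mu_t$ be the image of the probability
measure $e^{-tz}\,dG(z)/L(t)$ under $z\mapsto\max(t,1)\,z$. For $\gamma>0$ write
\begin{equation}
\gamma S=\sum_ja_jU_j,\qquad a_j=\min(\gamma\lambda_j,1),\qquad
U_j=\max(\gamma\lambda_j,1)\,Z_j. \label{dec}
\end{equation}
Since $e^{-\gamma S}$ is a product, the $U_j$'s are independent under
$\Pp_\gamma$, and $U_j$ has law $\mu_{\gamma\lambda_j}$. Finally set
\[
W=\gamma(S-\E_\gamma S),\qquad v^2=\E_\gamma W^2.
\]
We first deduce the theorem from two lemmas, which are stated and proved
afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
The smooth function $\gamma\mapsto\E_\gamma S$ has derivative $-\Var_\gamma S<0$
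and tends to $r_0$ as $\gamma\to0$. By (\ref{dec}) and Lemma~\ref{one}(i) it is
at most a constant times $\sum_j\min(\lambda_j,1/\gamma)$, so it tends to $0$ as
$\gamma\to+\infty$. Thus (\ref{saddle}) defines a smooth decreasing bijection
$\gamma:(0,r_0)\to(0,+\infty)$ with $\gamma'=-1/\sigma^2$. In particular
$\rho=1/\gamma$, with $\rho(0)=0$, is continuous and increasing. By
(\ref{saddle}) the function $r\gamma(r)+\log\Lambda(\gamma(r))$ has derivative
$\gamma(r)$. It tends to $0$ at $r_0$, so it equals $-\int_r^{r_0}\gamma(s)\,ds$.
This gives the equality in (\ref{rep}).

Take $\gamma=\gamma(r)$, so that $W=\gamma(S-r)$ and $v=\gamma\sigma$. By the
definition of $\Pp_\gamma$,
\[
F(r+x/\gamma)=e^{\gamma r}\Lambda(\gamma)\,\E_\gamma[e^W;W<x],
\]
and Lemma~\ref{two} gives (\ref{key}). The case $x=0$ is (\ref{rep}). Dividing
(\ref{key}) by this case gives the limit in Definition~\ref{def}.

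It remains to see that $F$ is right-continuous, that is, that $S$ has no atom.
By $\mathbf{A}$ the variable $Z$ is not constant, so $p=\max_z\Pp(Z=z)<1$.
Conditioning first on all the variables except $Z_{n+1}$ shows that
$\Pp(S=s\mid Z_1,\dots,Z_n)\leq p$. By L\'evy's zero-one law
$\ind_{\{S=s\}}\leq p$ a.s., hence $\Pp(S=s)=0$.
\end{proof}

\begin{lemma}\label{one}
Let $U,U'$ be independent with law $\mu_t$.
\begin{enumerate}
\item[(i)] The variables $U^2$, $t>0$, are uniformly integrable.
\item[(ii)] For each $\eps>0$ there is $\kappa>0$ such that
$\E[(U-U')^2;|U-U'|\leq\eps]\geq\kappa$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If we increase $c_1$ so that $c_1\geq1/G(bc_3)$, then $G(s)\leq c_1G(bs)$ holds
for all $s>0$. Define $\nu$ by $b^{-\nu}=c_1$. Iteration gives
\begin{equation}
G(ys)\leq c_1(1+y)^\nu G(s),\qquad y,s>0. \label{doub}
\end{equation}
Hence, for a constant $K$ and all $t>0$,
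\begin{equation}
L(t)\leq L(t/2)=\int_0^{+\infty}e^{-y}G(2y/t)\,dy\leq KG(1/t)\leq eKL(t).
\label{lap}
\end{equation}

(i) For $t\geq1$ we have $\E e^{U/2}=L(t/2)/L(t)\leq eK$. For $t\leq1$ the
measure $\mu_t$ is at most $1/L(1)$ times the law of $Z$, and $\E Z^2<+\infty$.

(ii) Put $s=1/\max(t,1)$. By (\ref{lap}) and $L\leq1$ we have $L(t)\leq K'G(s)$
with $K'=\max(K,1/G(1))$. For $0<\eta<c_3$, assumption $\mathbf{A}$ and
(\ref{doub}) give
\[
\Pp(b\eta<U\leq\eta)\geq e^{-\eta}\,\frac{G(\eta s)-G(b\eta s)}{K'G(s)}
\geq\frac{e^{-\eta}(1-c_2)}{K'c_1(1+1/\eta)^\nu},
\]
a positive bound which does not depend on $t$. We may suppose $\eps<c_3$. Apply
the bound to $U$ with $\eta=\eps$ and to $U'$ with $\eta=b^2\eps$. When both
events occur, $b(1-b)\eps\leq U-U'\leq\eps$, and (ii) follows.
\end{proof}

\begin{lemma}\label{two}
For each $x\in\R$,
\[
J(x):=\sqrt{2\pi}\,v\,\E_\gamma[e^W;W<x]\longrightarrow e^x
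\qquad\text{as }\gamma\to+\infty.
\]
\end{lemma}

\begin{proof}
We work under $\Pp_\gamma$ and drop the index. Fix $x$ and $\eps>0$. Let $(U_j')$
be an independent copy of the sequence $(U_j)$ and set
\[
D_j=a_j(U_j-U_j')\ind_{\{|U_j-U_j'|\leq\eps\}},\qquad
V=\sum_jD_j,\qquad Q=\sum_jD_j^2.
\]
The $D_j$'s are independent and symmetric, with $|D_j|\leq\eps a_j\leq\eps$.
Both series converge boundedly because $\sum_ja_j<+\infty$. Put $B=\E Q=\E V^2$
and $A=\sum_ja_j^2$. Lemma~\ref{one} gives, with $\kappa$ and $C$ independent of
$\gamma$,
\begin{equation}
\kappa A\leq B\leq2v^2\leq CA. \label{order}
\end{equation}
Each $a_j$ equals $1$ for large $\gamma$. So $A$, $B$ and $v^2$ tend to infinity
and have the same order.

\medskip\noindent\textit{The exchange.} Exchanging $U_j$ and $U_j'$ preserves the
joint law of all the variables. It turns $D_j$ into $-D_j$ and, when $D_j\neq0$,
it turns $W$ into $W-D_j$. Hence $\E[D_jH(W)]=-\E[D_jH(W-D_j)]$ for any Lipschitz
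function $H$, and
\begin{equation}
2\E[VH(W)]=\sum_j\E\big[D_j\big(H(W)-H(W-D_j)\big)\big]. \label{swap}
\end{equation}
The choice $H(w)=w$ gives $\E[VW]=B/2$. From now on let $H(w)=e^{\min(w,x)}$, a
primitive of $h(w)=e^w\ind_{\{w<x\}}$. The $j$th bracket on the right of
(\ref{swap}) is $D_j^2$ times an average of $h$ over points within $\eps$ of $W$.
Therefore
\begin{equation}
e^{-\eps}\,\E[Qe^W;W<x-\eps]\;\leq\;2\E[VH(W)]\;\leq\;
e^{\eps}\,\E[Qe^W;W<x+\eps]. \label{sand}
\end{equation}

\medskip\noindent\textit{The middle term.} The pair $(W,V)$ is the sum of the
independent centered vectors $\xi_j=(a_j(U_j-\E U_j),D_j)$. We have
$|\xi_j|\leq a_j\zeta_j\leq\zeta_j$ with $\zeta_j=|U_j-\E U_j|+\eps$. By
(\ref{order}) and Lemma~\ref{one}(i), for each $\delta>0$,
\[
\frac1{v^2}\sum_j\E[|\xi_j|^2;|\xi_j|>\delta v]
\leq\frac{A}{v^2}\,\sup_j\E[\zeta_j^2;\zeta_j>\delta v]\longrightarrow0.
\]
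By (\ref{order}), any sequence $\gamma\to+\infty$ has a subsequence along which
$B/v^2$ tends to some $\beta\in(0,2]$. Along it, by the Lindeberg--Feller
theorem, $(W,V)/v$ converges in law to a centered Gaussian pair $(N,N')$ with
$\E N^2=1$ and $\E[NN']=\beta/2$, so that $\E[N'\mid N]=\beta N/2$. In particular
$|W|\to+\infty$ in probability, and the bounded variable
$H(W)-e^x\ind_{\{W>0\}}$ tends to $0$ in $L^2$. Since $V/v$ is bounded in $L^2$
and $\Pp(N=0)=0$,
\[
\frac{2\E[VH(W)]}{v}\longrightarrow2e^x\,\E[N';N>0]=\beta e^x\,\E[N;N>0]
=\frac{\beta e^x}{\sqrt{2\pi}}.
\]
Dividing by $B/v^2$ removes $\beta$. So, without passing to a subsequence,
\begin{equation}
\frac{\sqrt{2\pi}\,v}{B}\cdot2\E[VH(W)]\longrightarrow e^x
\qquad\text{and}\qquad|W|\to+\infty\ \text{in probability}. \label{mid}
\end{equation}

\medskip\noindent\textit{The outer terms.} Here $Q$ may be replaced by its mean.
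Indeed $\Var Q\leq\sum_j\E D_j^4\leq\eps^2B$, so for fixed $y$ the
Cauchy--Schwarz inequality gives
\begin{equation}
\frac vB\,\big|\E[(Q-B)e^W;W<y]\big|
\leq\frac{\eps v}{\sqrt B}\,\E[e^{2W};W<y]^{1/2}\longrightarrow0. \label{out}
\end{equation}
The limit holds because $v/\sqrt B$ is bounded, while $e^{2W}\ind_{\{W<y\}}$ is
bounded and tends to $0$ in probability.

\medskip
Now multiply (\ref{sand}) by $\sqrt{2\pi}\,v/B$. From (\ref{mid}) and (\ref{out})
we get
\[
\limsup J(x-\eps)\leq e^{x+\eps},\qquad\liminf J(x+\eps)\geq e^{x-\eps}.
\]
These bounds hold for every $x$, hence
$e^{x-2\eps}\leq\liminf J(x)\leq\limsup J(x)\leq e^{x+2\eps}$. As $J$ does not
depend on $\eps$, letting $\eps\to0$ proves the lemma.
\end{proof}

\end{document}
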